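\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\score}{\operatorname{sc}}

\title{Sharp Bounds for Insightful Mining Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insightful mining pool uses spies to learn how many blocks its rivals hide. Zhang, Li, Li, Kong and Deng showed that the game in which each pool mines either honestly or insightfully has an equilibrium with at most two insightful pools, when ties are broken against the withholder. They also showed that an insightful pool earns more than a selfish pool of equal power.

We extend the first result to every tie-breaking parameter $\gamma<1$ and to arbitrary withholding policies for the pool that opens a round. We prove that (a) an equilibrium exists; (b) honest mining is strictly dominant for all but the $K(\gamma)$ largest pools, with $K(\gamma)$ explicit and $K(0)=3$; (c) $K(\gamma)$ is optimal for every $\gamma$. For the original game we determine all mixed and correlated equilibria. We extend the second result to all pairs of powers below $1/2$. The insightful pool earns more above a single threshold, which is strictly below the selfish pool's power, and we determine exactly when it earns the entire reward.
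\end{abstract}

\section{Introduction}

Bitcoin~\cite{nakamoto} is designed to pay each miner in proportion to its hashing power. Eyal and Sirer~\cite{es} showed that a large pool can earn more by \emph{selfish mining}, that is, by hiding blocks and releasing them so as to invalidate the work of others.

Zhang, Li, Li, Kong and Deng~\cite{zhang} studied how the other pools can respond. A spy inside a pool reveals how many blocks it hides, and their \emph{insightful mining} strategy uses this information. Their main result \cite[Theorem 4.2]{zhang} concerns an $n$-pool game. It states when the profiles in which the largest zero, one or two pools are insightful are Nash equilibria, and it implies that one of them always is. Their dominating theorem \cite[Theorem 3.1]{zhang} states that an insightful pool earns more than a selfish pool of the same power.

These results leave several things open. Each pool has only two strategies, although better withholding policies are known~\cite{ssz,nayak}. The withholder receives no outside support in a tie. Other profiles are not ruled out as equilibria. Finally, a selfish and an insightful pool of unequal powers are compared only by simulation. We therefore ask:

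\begin{center}
\emph{How many pools can withhold blocks in equilibrium if each chooses its own policy?\\
And for which mining powers does insight beat selfishness?}
\end{center}

\subsection{Our Contributions}

As in~\cite{zhang}, play proceeds in rounds, and the pools that did not find the first block of a round mine honestly until it ends. Let $\gamma\in[0,1)$ be the share of their power that supports the withholder in a tie. In the \emph{binary game} each pool is honest or insightful; the case $\gamma=0$ is the game of~\cite{zhang}. In the \emph{general game} each pool chooses any history-dependent randomized policy for the rounds that it opens, using the four actions of~\cite{ssz}.

Each game is governed by one constant $\kappa$. In the binary game $\kappa=2-\gamma$. In the general game $\kappa$ is the unique root in $(1,2-\gamma)$ of
\begin{equation}\label{eq:kappa}
\kappa-1=(1-\gamma)\bigl(1-\zeta(\kappa)\bigr),\qquad
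\zeta(z):=\frac{(z-1)^2(z+2)}{(z+1)^2}=z-2+\frac{4}{(z+1)^2}.
\end{equation}
The root exists and is unique because $\zeta(1)=0$ and $\zeta$ is increasing on $[1,\infty)$. Put
\begin{equation}\label{eq:K}
K:=1+\Bigl\lceil\frac1{\kappa-1}\Bigr\rceil,\qquad m_0:=\frac{\kappa-1}{2\kappa}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that an equilibrium exists, that only the $K$ largest pools can withhold, and that a pool of power at most $m_0$ never withholds. The only exception is one degenerate power distribution in the binary game. Both $K$ and $m_0$ are optimal for every $\gamma$.

\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline
 &\multicolumn{3}{c|}{binary game}&\multicolumn{3}{c}{general game}\\
$\gamma$&$\kappa$&$K$&$m_0$&$\kappa$&$K$&$m_0$\\\hline
$0$&$2$&$2$&$1/4$&$\sqrt3$&$3$&$(3-\sqrt3)/6\approx0.211$\\
$1/2$&$3/2$&$3$&$1/6$&$\approx1.443$&$4$&$\approx0.154$\\\hline
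\end{tabular}
\end{center}

Thus the number two in~\cite{zhang} depends on the restriction to two strategies. With arbitrary policies the correct number is three. For the original game, Theorem~\ref{thm:all} lists all equilibria and shows that the equilibrium is unique outside boundary cases.

We also extend the dominating theorem from equal powers to all powers $\alpha,\beta<1/2$ of the selfish and the insightful pool (Theorem~\ref{thm:dom}). This proves the threshold behavior seen in the simulations of~\cite{zhang}. For $\alpha=\beta$, it shows that the insightful pool takes the whole reward exactly when $\alpha>1/3$.

\subsection{Related Work}

Sapirshtein, Sompolinsky and Zohar~\cite{ssz} optimized selfish mining numerically as a Markov decision process. We use their actions and their linearization of relative revenue. Nayak et al.~\cite{nayak} introduced stubborn policies that keep mining from behind, and our extremal policy is of this type. Kiayias et al.~\cite{kkkt} used potential functions to prove that honest mining is a best response for small miners. Sakurai, Nakai and Shudo~\cite{sns} recently obtained nearly tight bounds of this kind with a broader action space. These results concern one deviator facing honest opponents. We borrow the potential method, but need a bound that holds however the opponents withhold.

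Several selfish miners have been studied by simulation~\cite{lts} and through Markov models~\cite{bai,mbsk}. In particular, Marmolejo-Coss\'io et al.~\cite{mbsk} analyze equilibria when private chains have length at most two. They observe that one strategic miner can lower the threshold for another. Their miners have no spies, so the game is different.

Gal and Szabo~\cite{gs} showed that a pool can take every reward by mining in secret, if it is faster than the chain slowed down by a selfish miner. The rate $\nu$ in \eqref{eq:nu}, and the reason why $\beta>\nu$ suffices, are theirs. Theorem~\ref{thm:dom}(2) adds the converse for insightful mining and settles the critical case $\beta=\nu$.

\section{Preliminaries}\label{sec:pre}

One block is found in each step, by a pool chosen independently with probability equal to its power. Broadcast is instantaneous and fees are ignored. A pool's \emph{relative revenue} $RREV$ is its long-run share of the main chain. Play splits into independent \emph{rounds}, each starting from consensus. If rounds have finite mean length, $RREV$ equals the pool's expected reward per round, $ER$, divided by the total expected reward per round.

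For $0<p<1/2$ we write
\[
q=1-p,\qquad r=\frac pq=\frac{z-1}{z+1},\qquad z=\frac1{1-2p},\qquad c=pz,
\]
so that $1+c=qz$ and $p(1+c)=qc$. A walk that moves up with probability $p$ and down with probability $q$ needs $z$ steps on average to descend one level. It climbs $k$ levels with probability $r^k$. Conditioned on doing so, it moves until then with $p$ and $q$ exchanged.

We use Wald's identities and the Debreu--Fan--Glicksberg theorem~\cite{glicksberg}. The latter gives a pure Nash equilibrium in any game with finitely many players whose strategy sets are nonempty, compact, convex subsets of Euclidean spaces, and whose payoffs are continuous and quasi-concave in the player's own strategy.

\section{Insightful Mining Strategy}

\subsection{Model and Markov Reward Process}

A selfish pool $SM$, an insightful pool $IM$ and an honest pool $H$ have powers $\alpha,\beta\in(0,1/2)$ and $h=1-\alpha-\beta$. If $SM$ opens a round, $IM$ mines honestly and opposes $SM$ in ties. If $IM$ opens a round, it hides its blocks until a rival block leaves it with a lead of at most one over both other branches. We use the process of \cite[Table 1]{zhang} unchanged. Grouped by the first blocks of a round, it reads as follows.

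\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
First blocks&Probability&Expected rewards of $(H,SM,IM)$\\\hline
$H$&$h$&$(1,0,0)$\\
$SM,H$&$\alpha h$&$(\frac{3-3\alpha-\beta}2,\frac{1+3\alpha-\beta}2,\beta)$\\
$SM,IM$ or $IM,SM$&$2\alpha\beta$&$(h,\frac{1+3\alpha-\beta}2,\frac{1-\alpha+3\beta}2)$\\
$IM,H$&$\beta h$&$(\frac{3-2\alpha-3\beta}2,\alpha,\frac{1+3\beta}2)$\\
$SM,SM$&$\alpha^2$&$(0,2+\frac{\alpha}{1-2\alpha},0)$\\
$IM,IM$&$\beta^2$&$(0,0,2+\beta T)$\\\hline
\end{tabular}
\end{center}

Here $T\in(0,\infty]$ is the expected length of the following \emph{race}. Its state is $(x,y)$, where $y$ is the lead of $IM$ and $x$ is the \emph{phase} of the contest between $SM$ and $H$. Phases are ordered as $0'<0<1<2<\cdots$, with $0'$ denoting a public tie. The race starts at $(0,2)$ and ends when $y=1$. It has three kinds of steps.
\begin{itemize}
\item Step $\mathsf I$, with probability $\beta$, increases $y$ by one.
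\item Step $\mathsf S$, with probability $\alpha$, moves $x$ to its successor and decreases $y$ by one.
\item Step $\mathsf H$ has probability $h$. If $x\in\{0',0\}$, it sets $x=0$ and decreases $y$ by one. Otherwise it keeps $y$ and maps $1\mapsto0'$, $2\mapsto0$, and $x\mapsto x-1$ for $x\ge3$.
\end{itemize}
Each decrease of $y$ pays $IM$ one block, and the last pays two.

The long-run rate $\nu$ of decreases depends only on the phase chain. If $\alpha\ge h$, that chain is not positive recurrent, so the phase is $0$ or $0'$ a vanishing fraction of the time. If $\alpha<h$, put $p=\alpha/(\alpha+h)$. The stationary weights of $0$, $0'$ and $\{1,2,\dots\}$ are then proportional to $1$, $pq$ and $pq/(q-p)$. Hence
\begin{equation}\label{eq:nu}
\nu=\alpha\quad\text{if }\alpha\ge h,\qquad
\nu=(\alpha+h)\Bigl(1-\frac{pq^2}{1-4p^2+2p^3}\Bigr)>\alpha\quad\text{if }\alpha<h.
\end{equation}

\subsection{The Dominating Theorem}

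\begin{theorem}\label{thm:dom}
Let $0<\alpha,\beta<1/2$.
\begin{enumerate}
\item[(1)] There are thresholds $0<\beta_1(\alpha)\le\beta_2(\alpha)<\alpha$ with the following properties. The difference $RREV_{IM}/\beta-RREV_{SM}/\alpha$ is negative for $\beta<\beta_1$ and positive for $\beta>\beta_1$. The difference $RREV_{IM}-RREV_{SM}$ is negative for $\beta<\beta_2$ and positive for $\beta>\beta_2$. As $\alpha\to0$,
\[
\beta_1=\tfrac34\alpha+O(\alpha^2),\qquad\beta_2=\alpha-\alpha^2+O(\alpha^3).
\]
\item[(2)] $RREV_{IM}=1$ if and only if $\beta\ge\nu$ and $(\alpha,\beta)\ne(1/3,1/3)$.
\end{enumerate}
\end{theorem}

Let $V(x,y)$ be the expected length of the race from $(x,y)$, with $V(x,1)=0$. It is nondecreasing in $y$, and $T=V(0,2)$.

\begin{claim}\label{cl:mono}
For fixed $\alpha$, $T$ is nondecreasing in $\beta$.
\end{claim}

\begin{proof}
Generate the steps by independent Poisson processes of rates $\beta,\alpha,h$. The total rate is one, so $V$ is unchanged. Let $M^x(t)$ count the decreases of $y$ up to time $t$ from phase $x$. It is independent of the $\mathsf I$ steps, and a larger $M^x$ ends the race sooner. We use two couplings.

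(i) From $0'$, the first $\mathsf S$ or $\mathsf H$ step, at time $\tau$, causes one decrease and leads to phase $0$. We can therefore arrange that $M^{0'}(t)=1+M^0(t-\tau)$ for $t\ge\tau$. Then $M^{0'}\le1+M^0$ at all times, so $V(0,y-1)\le V(0',y)$.

(ii) Let $x'\le x$, and run both copies with the same steps. While the phases remain ordered, each decrease in the upper copy also occurs in the lower copy. The order can fail only at an $\mathsf H$ step with upper phase $1$ and lower phase $0$ or $0'$. After that step the phases are $0'$ and $0$ respectively, and the lower copy has at least one more decrease. From then on use coupling (i). Thus $M^{x'}\ge M^x$ at all times, and $V(x',y)\le V(x,y)$.

It follows that $V(\mathsf Hs)\le V(s)\le V(\mathsf Is)$ for every state $s$. For the first inequality, use monotonicity in $y$ at phase $0$, (i) at phase $0'$, and (ii) elsewhere. Now let $V'$ be the function for $\beta'>\beta$, and put $h'=1-\alpha-\beta'$. Then
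\[
V'(s)=1+\alpha V'(\mathsf Ss)+h'V'(\mathsf Hs)+\beta'V'(\mathsf Is)
\ge1+\alpha V'(\mathsf Ss)+hV'(\mathsf Hs)+\beta V'(\mathsf Is).
\]
The expected hitting time $V$ is the least nonnegative solution of this inequality, so $V\le V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
The expected rewards per round of $H$ and $SM$ are positive and finite. So $RREV_{IM}<1$ if $T<\infty$. If $T=\infty$, either some race never ends, or the rounds are finite and pay $IM$ an infinite mean reward. In both cases $RREV_{IM}=1$, in the second by the strong law. Part (2) is therefore Proposition~\ref{prop:T} in the appendix.

For part (1), the table gives
\begin{align*}
ER_{SM}/\alpha&=\tfrac12+3\alpha+\beta-\tfrac32\alpha^2+\alpha\beta-\tfrac32\beta^2+\frac{\alpha^2}{1-2\alpha},\\
ER_{IM}/\beta&=\tfrac12+\tfrac32\alpha+3\beta-2\alpha^2+\tfrac12\alpha\beta-\tfrac32\beta^2+\beta^2T.
\end{align*}
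The two differences in the theorem have the signs of
\[
D_1=\frac{ER_{IM}}\beta-\frac{ER_{SM}}\alpha=2(\beta-\alpha)+\frac{\alpha h}2+\beta^2T-\frac{\alpha^2}{1-2\alpha}
\quad\text{and}\quad D_2=ER_{IM}-ER_{SM}.
\]
Without the terms containing $T$, their derivatives in $\beta$ are
\[
2-\tfrac\alpha2>0\qquad\text{and}\qquad\tfrac12(1-2\alpha)(1+3\alpha)+6\beta+4\alpha\beta-\tfrac92\beta^2>0.
\]
By Claim~\ref{cl:mono}, $D_1$ and $D_2$ increase strictly until they possibly become $+\infty$.

For $\beta<\alpha$ the drift of $y$ is at most $\beta-\alpha$, so $T\le1/(\alpha-\beta)$. Hence both differences are negative for small $\beta$. The drift is always at least $2\beta-1$, so $T\ge1/(1-2\beta)$. Substituting this gives continuous lower bounds on $D_1$ and $D_2$, which equal $\alpha h/2$ and $\alpha^2h/2$ at $\beta=\alpha$. So both thresholds lie in $(0,\alpha)$. For $\beta<\alpha$, $D_2>0$ implies $D_1>0$, which gives $\beta_1\le\beta_2$.

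Every honest block lengthens the public chain, so the number of decreases is at least the number of $\mathsf H$ steps. Thus $T\le1/(h-\beta)=O(1)$ for $\beta\le\alpha\to0$. In this range
\[
D_1=2\beta-\tfrac32\alpha+O(\alpha^2),\qquad
D_2=\tfrac12(\beta-\alpha)+\tfrac12\alpha\beta+3(\beta^2-\alpha^2)+O(\alpha^3),
\]
and the expansions follow.
\end{proof}

\section{The Mining Game and Equilibria}

\subsection{Strategy Space}

There are $n$ pools, with powers $1/2>m_1\ge\dots\ge m_n>0$ summing to one. Fix $\gamma\in[0,1)$. The pool that finds the first block of a round is its \emph{leader}. The others, called its \emph{rivals}, learn of this through their spies and mine honestly until the round ends.

The state $(a,b)$ records the lengths of the leader's branch and the rival branch above the last settled block. It starts at $(1,0)$. A leader of power $p$ has four actions.
\begin{itemize}
\item \emph{Adopt}, if $b\ge1$. The rivals collect $b$ blocks and the round ends.
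\item \emph{Override}, if $a>b$. The leader collects $b+1$ blocks and the state becomes $(a-b-1,0)$.
\item \emph{Wait}. The state becomes $(a+1,b)$ with probability $p$ and $(a,b+1)$ with probability $q$.
\item \emph{Match}, if $a\ge b\ge1$ and the last block was found by a rival. The leader publishes $b$ blocks and waits. Unless it overrides or adopts first, the next rival block extends the published branch with probability $\gamma$. In that event the leader collects $b$ blocks and the state becomes $(a-b,1)$.
\end{itemize}
The round also ends when $a=0$, and the rivals then collect $b$ blocks.

A \emph{policy} chooses actions, possibly at random, from the history of states and actions in the current round, and ends the round in finite expected time. The policy \emph{RHonest} overrides at $(1,0)$. Every other policy waits there with positive probability, and we say that it \emph{withholds}.

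The policy \emph{Insightful} waits at $(1,0)$. From $(2,0)$ it waits until its lead is one and then overrides. At $(1,1)$ it matches, and after the next block it overrides if it is ahead and otherwise gives up.

Each pool selects a policy for the rounds it leads and maximizes its relative revenue. The \emph{binary game} allows only RHonest and Insightful. The \emph{general game} allows all policies. An equilibrium is \emph{pure} if each pool selects one policy.

\subsection{Expected Reward Functions}

For a policy, let $A$ and $B$ be the expected numbers of blocks collected in a round by the leader and by the rivals. Put $W=A+B-1\ge0$. RHonest has $(A,B)=(1,0)$. Insightful has $A=p(2+c)+q(2p+q\gamma)$ and $B=(2-\gamma)q^2$, so that
\begin{equation}\label{eq:ins}
W=q^2z,\qquad B=(2-\gamma)(1-2p)W.
\end{equation}
The rivals share their blocks in proportion to power. Given a profile, put
\[
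s_j=\frac{m_jB_j}{1-m_j},\qquad\Phi=1+\sum_js_j,\qquad\Theta=1+\sum_jm_jW_j.
\]
Then $\Theta$ is the total expected reward per round, and
\begin{equation}\label{eq:payoff}
ER_i=m_i(A_i-1+\Phi-s_i),\qquad RREV_i=ER_i/\Theta.
\end{equation}
An honest pool thus earns $m_i\Phi/\Theta$. For the binary game with $\gamma=0$, this is \cite[Proposition 4.1]{zhang}.

Define the \emph{score} of a policy by $\score_u=(1-u)A-uB$. With the other policies fixed, $ER_i-u\Theta$ equals $m_i\score_u$ plus a constant. Hence, if pool $i$ currently earns $u$, a change of policy moves its revenue in the same direction as $\score_u$. In particular,
\begin{equation}\label{eq:test}
\text{if RHonest earns $u$, the gain from another policy has the sign of }(1-u)W-B.
\end{equation}

The key step is the following inequality, which holds for all policies at once.

\begin{proposition}\label{prop:key}
In either game, with its constant $\kappa$, every withholding policy of a pool of power $p$ satisfies $B>0$ and
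\begin{equation}\label{eq:key}
B\ge\min\{1,\kappa(1-2p)\}\,W.
\end{equation}
In the general game the inequality is strict if $p\ne m_0$.
\end{proposition}

\begin{proof}
With positive probability the leader waits at $(1,0)$ and is never ahead after that. The rivals then collect a block, so $B>0$. For the binary game, \eqref{eq:key} follows from \eqref{eq:ins}.

In the general game, put $\ell=\min\{z,\kappa\}$ and $u=1-\ell/z\in[0,1)$. Note that $z=\kappa$ exactly when $p=m_0$. Inequality \eqref{eq:key} says that $\score_u\le1-u$. We prove this with a potential function.

\medskip\noindent\textbf{Step 1: an auxiliary sequence.}
We construct $\omega(k)\ge0$, $k\ge0$, with
\begin{equation}\label{eq:omega}
\omega(0)=1-u,\qquad\omega(k)\ge q(r^k-u)+p\,\omega(k-1)+q\,\omega(k+1)\quad(k\ge1).
\end{equation}
For the moment regard $u\in[0,1)$ as a free parameter. For $u=0$, the sequence $\omega(k)=r^k(1+kqz)$ satisfies \eqref{eq:omega} with equality, and $\omega(2)=r^2(z+2)=\zeta(z)$.

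For $u\ge\bar u:=\zeta(z)/z=r^2(3-4p)$, take $\omega(1)=(2p-u)^+$ and $\omega(k)=0$ for $k\ge2$. At $k=1$ the right side of \eqref{eq:omega} is $2p-u$. For $k\ge2$ it suffices that $u\ge r^2$ and $u\ge qr^2+2p^2=r^2(3-5p+2p^2)$. Both follow from $u\ge\bar u$, as $p<1/2$.

The conditions are jointly linear in $(u,\omega)$, so for $0<u<\bar u$ we interpolate between the solutions at $0$ and $\bar u$. In all cases $\omega(2)=(\zeta(z)-uz)^+$. For our value of $u$ we have $uz=z-\ell$. Since $\zeta(z)-z$ is strictly decreasing,
\[
\omega(2)=(\zeta(z)-z+\ell)^+\le\zeta(\ell)\le\zeta(\kappa)<1,
\]
and the first inequality is strict if $z>\kappa$. By \eqref{eq:kappa},
\[
\delta_1:=q\bigl[(1-\gamma)(1-\omega(2))-(\ell-1)\bigr]\ge0,
\]
with strict inequality if $z\ne\kappa$. Also $\delta_2:=1-(1-u)c=1-\ell p>0$. Let $\delta=\min\{\delta_1,\delta_2\}$.

\medskip\noindent\textbf{Step 2: the potential.}
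Let $k=b-a+1$. Call a state with $a=b$ a \emph{fresh tie} if the last block was found by a rival. Set $\Psi=0$ once the round has ended, and otherwise
\[
\Psi=\begin{cases}
(1-u)(a-ck)&\text{if }k\le0,\\
(1-u)(a-c)-\delta&\text{at a fresh tie},\\
r^k(a-1)-ub+\omega(k)&\text{at all other states}.
\end{cases}
\]
The first and third formulas agree at $k=0$. Count $1-u$ for each block collected by the leader and $-u$ for each block collected by the rivals. We check that no action increases the expectation of the collected score plus $\Psi$.

\emph{States with $k\le0$.} Adopting gives $-ub\le\Psi$. Overriding leaves the sum unchanged if $k=0$, and lowers it by $(1-u)c$ if $k<0$. Under waiting or matching, a leader's block raises the sum by $(1-u)(1+c)$. A rival block lowers it by $(1-u)c$, whichever branch it extends, and by a further $\delta$ if $k=0$. Since $p(1+c)=qc$, the expected change is $-q\delta$ if $k=0$, and zero otherwise.

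\emph{Other states that are not fresh ties.} Only adopting and waiting are possible, and no match is in effect. Adopting gives $-ub\le\Psi$. Waiting gives
\[
r^k(a-1)-ub+q(r^k-u)+p\,\omega(k-1)+q\,\omega(k+1)\le\Psi
\]
by \eqref{eq:omega}.

\emph{Fresh ties.} Adopting gives $-ua\le(1-u)(a-c)-\delta_2\le\Psi$. Matching gives
\[
p(1-u)(a+1)+q\gamma\bigl[(1-u)a-u\bigr]+q(1-\gamma)\bigl[r^2(a-1)-u(a+1)+\omega(2)\bigr].
\]
Waiting gives the same expression with $\gamma$ replaced by $0$. Both have slope at most $1-u$ in $a$, so it suffices to check $a=1$. There matching gives
\[
2p-2u+q\bigl[\gamma+(1-\gamma)\omega(2)\bigr]=(1-u)(1-c)-\delta_1\le\Psi,
\]
where we used $(1-u)(1+c)=q\ell$. Waiting gives no more, since $\omega(2)<1$.

\medskip\noindent\textbf{Step 3: optional stopping.}
The sum is a supermartingale that starts at $\Psi(1,0)=1-u$. Its absolute value is at most a constant times the number of blocks found in the round, which is integrable. Therefore
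\[
\score_u\le1-u-q\delta\Pr[\text{the policy waits at its first move}].
\]
Since $\delta>0$ for $p\ne m_0$, the proposition follows.
\end{proof}

\subsection{Equilibria Characterization}

Call the binary game \emph{degenerate} if $n=2+1/(1-\gamma)$ and all powers are equal. In that case every pool is always indifferent, by \eqref{eq:delta} below.

\begin{theorem}\label{thm:main}
Fix $\gamma\in[0,1)$ and either game, and let $K,m_0$ be given by \eqref{eq:K}.
\begin{enumerate}
\item[(1)] RHonest is strictly dominant for every pool with $m_i\le m_0$. Except in the degenerate binary game, it is also strictly dominant for every pool $i>K$.
\item[(2)] A pure Nash equilibrium exists. In the binary game there is one whose set of insightful pools is $\{1,\dots,t\}$ for some $t\ge0$.
\item[(3)] For every $\mu>m_0$ sufficiently close to $m_0$, there is a power distribution with $m_2=\dots=m_K=\mu$ such that all of the pools $1,\dots,K$ withhold in every pure Nash equilibrium.
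\end{enumerate}
\end{theorem}

\begin{corollary}
Except in the degenerate binary game, only pools $1,\dots,K$ withhold with positive probability in any mixed, correlated or coarse correlated equilibrium. The number $K$ cannot be reduced, and $m_0$ cannot be increased.
\end{corollary}

For the game of~\cite{zhang} we obtain a complete list. Their threshold function is $g(y)=(1-y-2y^2+y^3)/(3-4y-2y^2)$.

\begin{theorem}\label{thm:all}
In the binary game with $\gamma=0$, a distribution over profiles is a correlated equilibrium if and only if it is supported on profiles of the following form.
\begin{enumerate}
\item[(1)] If $m_1\le1/3$, all pools of power below $1/3$ are honest. Pools of power $1/3$ are unrestricted.
\item[(2)] If $m_1>1/3$, pool $1$ is insightful and pools $3,\dots,n$ are honest. Pool $2$ is insightful if $m_2>g(m_1)$, honest if $m_2<g(m_1)$, and unrestricted if $m_2=g(m_1)$.
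\end{enumerate}
The mixed Nash equilibria are the product distributions among these.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix the other policies, and let $u$ be the revenue of pool $i$ under RHonest. Put
\[
\sigma=\min\Bigl\{1,\ \kappa\,\frac{1-2m_1}{1-m_1}\Bigr\}>0.
\]
The function $(1-2m)/(1-m)$ is decreasing, so \eqref{eq:key} gives $s_j\ge\sigma m_jW_j$ for every $j$. Hence $\Phi\ge1+\sigma(\Theta-1)$, and
\begin{equation}\label{eq:floor}
u\ge\frac1\Theta\,m_i+\Bigl(1-\frac1\Theta\Bigr)\sigma m_i\ge\sigma m_i>0.
\end{equation}
Let $\theta=1-\kappa(1-2m_i)$. By Proposition~\ref{prop:key}, every withholding policy of pool $i$ has $B\ge(1-\theta^+)W$ and $B>0$. By \eqref{eq:test}, it is strictly worse than RHonest whenever $u>\theta^+$. If $m_i\le m_0$, then $\theta^+=0$ and we are done.

Now let $i>K$ and put $m^*=(\kappa-1)/(2\kappa-1)$. Then $i\ge1/m^*$, so $m_i\le1/i\le m^*$ and $\kappa/(i-1)\le\kappa-1$. The first of these gives
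\[
m_i-\theta=(2\kappa-1)(m^*-m_i)\ge0.
\]
Since $1-m_1\ge(i-1)m_i$, the second gives
\[
m_i\kappa\,\frac{1-2m_1}{1-m_1}=2\kappa m_i-\frac{\kappa m_i}{1-m_1}\ge2\kappa m_i-\frac\kappa{i-1}\ge\theta.
\]
So $\sigma m_i\ge\theta$. By \eqref{eq:floor}, $u\ge\theta^+$, and the inequality is strict unless $m_i=m^*$.

If $m_i=m^*$, then $n=i=1/m^*$ and all powers are equal. In the binary game this is the degenerate case. In the general game \eqref{eq:key} is strict because $m^*\ne m_0$, so $u\ge\theta^+$ suffices.
\end{proof}

We next turn to the binary game, where $\kappa=2-\gamma$ and $m^*\le1/3$. Put
\[
d_j=(2\kappa-1)(m_j-m^*),\qquad v_j=\frac{m_j(1-m_j)}{1-2m_j}.
\]
Both $d_j/m_j$ and $v_j$ increase with $m_j$. If $R$ is the set of insightful pools, \eqref{eq:ins} gives
\[
\Theta(R)=1+\sum_{j\in R}(1-m_j)v_j,\qquad D(R):=\Theta(R)-\Phi(R)=\sum_{j\in R}v_jd_j.
\]
Let $i\notin R$ and $Q=R\cup\{i\}$. By \eqref{eq:test}, the gain of pool $i$ from becoming insightful has the sign of $1-m_i\Phi(R)/\Theta(R)-\kappa(1-2m_i)$. This is the sign of
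\begin{equation}\label{eq:delta}
\Delta_i(R):=\frac{d_i}{m_i}\Theta(R)+D(R)=\frac{d_i}{m_i}\bigl(\Theta(Q)-v_i\bigr)+D(Q).
\end{equation}

\begin{claim}\label{cl:order}
Suppose that $j$ has the least power in $Q$ and $\Delta_j(Q\setminus\{j\})\ge0$. Then $\Delta_i(Q\setminus\{i\})\ge0$ for all $i\in Q$, strictly if $d_i>0$.
\end{claim}

\begin{proof}
If $d_j\ge0$, this is clear from the first expression in \eqref{eq:delta}. Suppose $d_j<0$. A pool $l$ with $d_l\le0$ has $m_l\le1/3$, so $v_l\le2/3<\Theta(Q)$. The hypothesis therefore gives
\[
D(Q)\ge\frac{|d_j|}{m_j}\bigl(\Theta(Q)-v_j\bigr)>0.
\]

\noindent\textbf{Case 1: $d_i\le0$.} We have $|d_i|/m_i\le|d_j|/m_j$ and $0<\Theta(Q)-v_i\le\Theta(Q)-v_j$. The second expression in \eqref{eq:delta} is thus nonnegative.

\noindent\textbf{Case 2: $d_i>0$ and $m_i\le3/7$.} Here $\Theta(Q)-v_i\ge1-m_iv_i\ge1-36/49>0$, so the second expression is positive.

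\noindent\textbf{Case 3: $m_i>3/7$.} Every pool $l$ has $d_l\ge-(\kappa-1)(1-2m_l)$, and hence $v_ld_l\ge-(\kappa-1)m_l$. The first expression is at least
\[
\frac{d_i}{m_i}-(\kappa-1)(1-m_i)=1-(\kappa-1)\Bigl(\frac1{m_i}-1-m_i\Bigr)\ge1-\frac{19}{21}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\textbf{Binary game.} Write $[t]=\{1,\dots,t\}$. Take the largest $t\ge0$ such that $\Delta_j([j-1])>0$ for all $j\le t$. By Claim~\ref{cl:order}, no pool in $[t]$ gains by becoming honest. For $i>t$ we have $\Delta_i([t])\le\Delta_{t+1}([t])\le0$. So $[t]$ is an equilibrium.

\medskip\noindent\textbf{General game.} Let $\mathcal C_i$ be the set of pairs $(A,B)$ achieved by policies of pool $i$. It is convex, since a policy may randomize at the start of a round. We first show that $A$ is bounded, and that for every $(A,B)$ in the closure $\overline{\mathcal C_i}$ there is $(A,B')\in\mathcal C_i$ with $B'\le B$.

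Extend the sequence of block discoveries indefinitely. Let $\Lambda$ be the last time at which the leader has found at least as many blocks as its rivals. Then $\E\Lambda<\infty$, because $p<1/2$. The lead $a-b$ never exceeds the difference of these two counts, and the leader can collect blocks only from states with $a\ge b$. So it collects at most $\Lambda$ blocks under any policy. In particular, $A\le\bar A$ for a constant $\bar A$ common to all pools.

Each rival block increases by one the sum of $b$ and the number of collected blocks, and no action decreases this sum. Hence the expected number of steps after the first block is at most $(A+B)/q$.

Now take policies whose pairs converge to $(A,B)$. There are countably many finite histories, so along a subsequence the action probabilities converge at every history. The limit rule has finite expected duration, by the preceding bound and Fatou's lemma. It is therefore a policy, and the distributions of complete histories converge to its distribution. Fatou's lemma gives $B'\le B$. The bound $\Lambda$ gives uniform integrability of the leader's reward, so the limit policy has first coordinate $A$.

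Let $\epsilon=\sigma m_n$. Give pool $i$ the compact convex strategy set $\overline{\mathcal C_i}\cap\{B\le\bar A/\epsilon\}$, with payoffs \eqref{eq:payoff}. These payoffs are continuous, and linear-fractional in a pool's own pair. By the Debreu--Fan--Glicksberg theorem there is an equilibrium, with payoffs $u_i$.

The bound \eqref{eq:floor} extends to the closures, so $u_i\ge\epsilon$. The equilibrium pair of pool $i$ maximizes $\score_{u_i}$ over its strategy set, and its score is at least $1-u_i\ge0$. Pairs with $B>\bar A/\epsilon$ have negative score. So the equilibrium pair maximizes the score over all of $\overline{\mathcal C_i}$. This forces $B'=B$ above, and the pair is achieved by a policy. These policies form an equilibrium of the general game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
We have $K-1<\kappa/(\kappa-1)=1/(2m_0)$ and $m_0\le1/4$. Fix any $\mu\in(m_0,1/3)$ with $(K-1)\mu<1/2$. Let $m_1=1/2-\epsilon$ and $m_2=\dots=m_K=\mu$, and divide the remaining power among pools smaller than $\mu$. These small pools are honest in every equilibrium, by part (1). We show that pools $1,\dots,K$ withhold if $\epsilon$ is small enough.

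\medskip\noindent\textbf{Step 1: a pool of power $\mu$ has a policy with $A>1$.}
Put $p=\mu$, so that $z>\kappa$. Insightful has $A-1=q^2(z-2+\gamma)$, which is positive in the binary game.

In the general game, modify Insightful at the state $(1,2)$. The leader waits until it is ahead and then overrides, but adopts if this has not happened within $N$ steps. Without the time limit it gets ahead with probability $r^2$. Conditioned on this, it takes $2z$ steps on average and collects $1+2qz=z+2$ blocks on average. Hence, as $N\to\infty$,
\[
A-1\longrightarrow q^2\bigl[z-1-(1-\gamma)(1-\zeta(z))\bigr]>0,
\]
where positivity follows from \eqref{eq:kappa} and $z>\kappa$. Fix an $N$ for which $A>1$.

In both games, \eqref{eq:test} now gives $\eta>0$, independent of $\epsilon$, such that an honest pool of power $\mu$ earns at least $\eta$ in any pure equilibrium.

\medskip\noindent\textbf{Step 2: pools $2,\dots,K$ withhold.}
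Consider a pure equilibrium with payoffs $u_j\in(0,1)$. Comparing scores with RHonest shows that $A_j\ge1$ for all $j$. Suppose that one of the pools $2,\dots,K$ is honest, so that $\mu\Phi/\Theta\ge\eta$. For every $2\le j\le K$, we have $\Phi-s_j\ge1$ and $s_j\le B_j$. So \eqref{eq:payoff} gives
\[
u_j\ge\frac{\mu\Phi}\Theta\cdot\frac{\Phi-s_j}\Phi\ge\frac\eta{1+B_j}.
\]
Fix an available policy $(A^*,B^*)$ for power $\mu$, independent of $\epsilon$, with $A^*$ within $\eta/2$ of the supremum of $A$. Since pool $j$ maximizes its score,
\[
u_j(B_j-B^*)\le(1-u_j)(A_j-A^*)\le\eta/2.
\]
Together these give $B_j-B^*\le(1+B_j)/2$, that is, $B_j\le2B^*+1$.

The expected reward in rounds not led by pool $1$ is therefore bounded independently of $\epsilon$. By playing Insightful, pool $1$ obtains $B_1\le2$ and $A_1\to\infty$ as $\epsilon\to0$. Hence $u_1\to1$. This is impossible, since another pool earns at least $\eta$.

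\medskip\noindent\textbf{Step 3: pool $1$ withholds.}
Suppose that it is honest. Since $A_j\ge1$, we have $B_j\le W_j$, so $\Phi/\Theta\le1/(1-\mu)$ and $u_1\le3/4$. By \eqref{eq:ins} and \eqref{eq:test}, Insightful is strictly better once $2\epsilon(2-\gamma)<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Here $d_j=3m_j-1$. A strategy removed by iterated strict dominance has probability zero in every correlated equilibrium. It thus suffices to show that this procedure leaves exactly the stated profiles, and that the unrestricted pools are indifferent among them.

If $m_1\le1/3$, then all $d_j\le0$. By \eqref{eq:delta}, RHonest is strictly dominant for the pools with $d_j<0$. Once they are honest, $D=0$ and the other pools are indifferent.

Let $m_1>1/3$. Pools $3,\dots,n$ are honest by Theorem~\ref{thm:main}(1), and $\Delta_1(\emptyset)>0$. By \eqref{eq:delta}, $\Delta_2(\{1\})$ has the sign of $m_2-g(m_1)$, because
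\[
g(m_1)=\frac{\Theta(\{1\})}{3\Theta(\{1\})+D(\{1\})}<\frac13.
\]
If $m_2<g(m_1)$, then both $\Delta_2(\emptyset)$ and $\Delta_2(\{1\})$ are negative. So pool $2$ is honest, and then pool $1$ is insightful. If $m_2\ge g(m_1)$, Claim~\ref{cl:order} gives $\Delta_1(\{2\})>0$. So pool $1$ is insightful, and the sign of $\Delta_2(\{1\})$ decides the choice of pool $2$.
\end{proof}

\section{Discussion}

Allowing arbitrary policies adds at most one withholding pool. Indeed, by \eqref{eq:kappa}, the constant of the general game satisfies
\[
0<\frac1{\kappa-1}-\frac1{1-\gamma}=\frac{(\kappa-1)(\kappa+2)}{(\kappa+1)^2}<1.
\]
The extremal distributions have one pool just below $1/2$. It takes almost all of the reward, so the other pools gain from any policy that settles more of their own blocks per round.

Our results keep the round structure of~\cite{zhang}: only the leader acts strategically, on one private branch, and with the same policy in every round. They do not cover punishments across rounds or simultaneous private branches in the $n$-pool game. We list all equilibria only for the original game. We also have no closed form for $T$, so the thresholds $\beta_1$ and $\beta_2$ are determined implicitly.

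\begin{thebibliography}{99}
\bibitem{nakamoto} S. Nakamoto. Bitcoin: A peer-to-peer electronic cash system. 2008.
\bibitem{es} I. Eyal and E. G. Sirer. Majority is not enough: Bitcoin mining is vulnerable. \emph{Financial Cryptography}, 2014.
\bibitem{zhang} M. Zhang, Y. Li, J. Li, C. Kong and X. Deng. Insightful mining equilibria. arXiv:2202.08466, 2022.
\bibitem{ssz} A. Sapirshtein, Y. Sompolinsky and A. Zohar. Optimal selfish mining strategies in Bitcoin. \emph{Financial Cryptography}, 2016.
\bibitem{nayak} K. Nayak, S. Kumar, A. Miller and E. Shi. Stubborn mining: Generalizing selfish mining and combining with an eclipse attack. \emph{IEEE EuroS\&P}, 2016.
\bibitem{kkkt} A. Kiayias, E. Koutsoupias, M. Kyropoulou and Y. Tselekounis. Blockchain mining games. \emph{ACM EC}, 2016.
\bibitem{sns} A. Sakurai, T. Nakai and K. Shudo. Near-tight theoretical bounds for incentive compatibility in Bitcoin mining. arXiv:2607.24415, 2026.
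\bibitem{lts} T. Leelavimolsilp, L. Tran-Thanh and S. Stein. On the preliminary investigation of selfish mining strategy with multiple selfish miners. arXiv:1802.02218, 2018.
\bibitem{bai} Q. Bai, Y. Xu, N. Liu and X. Wang. Blockchain mining with multiple selfish miners. arXiv:2112.10454, 2021.
\bibitem{mbsk} F. J. Marmolejo-Coss\'io, E. Brigham, B. Sela and J. Katz. Competing (semi)-selfish miners in Bitcoin. arXiv:1906.04502, 2019.
\bibitem{gs} J. Gal and M. B. Szabo. Majority is not needed: A counterstrategy to selfish mining. arXiv:2304.06313, 2023.
\bibitem{glicksberg} I. L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.} 3, 170--174, 1952.
\end{thebibliography}

\appendix
\section{Analysis of the Race}

\begin{proposition}\label{prop:T}
$T=\infty$ if and only if $\beta\ge\nu$ and $(\alpha,\beta)\ne(1/3,1/3)$.
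\end{proposition}

\begin{proof}
Every state $(0,y)$ is reached from $(0,2)$ with positive probability. So $T<\infty$ implies $V(0,y)<\infty$ for all $y$. When convenient, we continue the steps after the race has ended.

\medskip\noindent\textbf{Case 1: $\beta>\nu$.} The lead tends to infinity almost surely. From $(0,y)$ with $y$ large, the race therefore never ends with positive probability, and $T=\infty$.

\medskip\noindent\textbf{Case 2: $\alpha<h$ and $\beta\le\nu$.} Cut the process at its visits to phase $0$. The resulting cycles are i.i.d., and their lengths $L_j$ have exponential tails. The changes $\xi_j$ of the lead satisfy $|\xi_j|\le L_j$, $\E\xi_1=(\beta-\nu)\E L_1$, and $\E\xi_1^2>0$.

If $\beta<\nu$, the walk with increments $\xi_j$ falls to level $1$ or below after finitely many cycles in expectation. Wald's identity gives $T<\infty$.

Suppose that $\beta=\nu$ and $T<\infty$. Start at $(0,y)$, and let $N$ be the cycle during which the race ends, so that $\E N<\infty$. The lead $Y$ at the end of that cycle satisfies $|Y-1|\le L_N$. Choose $C$ with $\E[L_1^2;L_1>C]\le\E\xi_1^2$. Wald's first and second identities give
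\[
(y-1)^2+\E\xi_1^2\,\E N=\E(Y-1)^2\le\E L_N^2\le C^2+\E\xi_1^2\,\E N.
\]
This is false for $y>C+1$, so $T=\infty$.

\medskip\noindent\textbf{Case 3: $\alpha\ge h$ and $\beta<\nu=\alpha$.} Here $T\le1/(\alpha-\beta)<\infty$.

\medskip\noindent\textbf{Case 4: $\beta=\alpha>h$.} Suppose $T<\infty$ and start at $(0,y)$. The expected numbers of $\mathsf I$ and $\mathsf S$ steps in the race are equal. So the expected number of $\mathsf H$ steps taken at phases $0$ and $0'$ is $y-1$. But the phase chain is transient, so this number is bounded independently of $y$. Hence $T=\infty$.

\medskip\noindent\textbf{Case 5: $\alpha=\beta=h=1/3$.} Let $\psi(0')=2$, $\psi(0)=3$, $\psi(1)=5$, and $\psi(x)=5x-2$ for $x\ge2$. Put $Y=y-1$ and $F=Y(Y+\psi(x))\ge0$. The changes of $F$ under the three steps are as follows.
\[
\begin{array}{c|ccc|c}
x&\mathsf I&\mathsf S&\mathsf H&\text{sum}\\\hline
0'&2Y+3&-Y-2&-Y-2&-1\\
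0&2Y+4&-4&-2Y-2&-2\\
1&2Y+6&Y-7&-3Y&-1\\
\ge2&2Y+1+\psi(x)&3Y-4-\psi(x)&-5Y&-3
\end{array}
\]
So $F$ has drift at most $-1/3$ throughout the race. It starts at $4$, and therefore $T\le12$.
\end{proof}

\end{document}
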